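# Sharp limits on longitudinal spin decoherence in spin diffusion in semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the inhomogeneous broadening in the kinetic spin Bloch equations can shorten the spin diffusion length of a quantum well. We work in linear response, keep the Hartree-Fock term, and allow isotropic spin-conserving scattering of any form and strength. For any linear spin-orbit field $\mathbf A_xv_x+\mathbf A_yv_y$, we prove that the spin diffusion length along $x$ is at least $|\mathbf A_x|/|\mathbf A_x\times\mathbf A_y|$. This bound survives a magnetic field along $\mathbf A_x$ and is then optimal. At zero field we find the exact anisotropy above which the diffusion equation gives a lower bound on the length for every scattering. We also solve the case of a fixed precession axis, and bound the response to every polarization for pure Dresselhaus or Rashba coupling.

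PACS: 72.25.Dc; 72.25.Rb

---

Spin transistors and spin valves require a spin polarization to survive the trip from one contact to another [1], and electron spins in $n$-type GaAs can indeed travel macroscopic distances [2]. Weng and Wu [3] set up many-body kinetic Bloch equations for this problem. They pointed out that an electron in a precession field $\boldsymbol\Omega(\mathbf k)$ precesses in space at the rate $\boldsymbol\Omega/v_x$. The $\mathbf k$ dependence of this rate is an inhomogeneous broadening, which reduces the polarization even without scattering. From a numerical solution for one GaAs well, they concluded that this decoherence outweighs the D'yakonov-Perel' dephasing and invalidates the two-component independent electron model.

Later numerical work added Coulomb scattering and the Rashba term [4,5]. For strong scattering the kinetic equations reduce to a diffusion equation for the spin vector [6,7]. Its decay lengths depend only on the spin-orbit coupling [6,8], and a corresponding plateau appears in first-principles calculations [9]. Analytical work beyond this limit mostly treats short-range impurities and decay in time [10]. For a fixed precession axis [11], the spin dynamics can be mapped onto that of a system without spin-orbit coupling [12].

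These works leave open how short the broadening can make the spin diffusion length when the scattering is arbitrary. We know of no earlier bound that holds for all scattering mechanisms and strengths. In this paper we prove such bounds and show that they are sharp.

We set $\hbar=1$, take no electric field, and let the diffusion be along $x$. The stationary Bloch equations of Ref. [3] are

$$
\tfrac12\{\partial_{k_x}\bar\varepsilon,\partial_x\rho\}-\tfrac12\{\partial_x\bar\varepsilon,\partial_{k_x}\rho\}+i[\bar\varepsilon,\rho]=\partial_t\rho|_s ,\tag{1}
$$

where $\bar\varepsilon$ includes the Hartree-Fock self-energy $\Sigma$. We linearize about equilibrium, where $\bar\varepsilon=\xi_k+\boldsymbol\Omega\cdot\boldsymbol\sigma/2$ and $\rho$ is the Fermi function $f(\bar\varepsilon)$. The spin splitting is taken small compared with the kinetic energy, so it is kept only in the commutator. It need not be small compared with the scattering rate.

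The linearized left side contains only the combination $\delta\rho-f'\delta\Sigma\equiv-f'\,\mathbf S\cdot\boldsymbol\sigma/2$. So does the scattering term when it is evaluated with quasiparticle energies, as in Fermi liquid theory [13]. Hence

$$
v_x\partial_x\mathbf S=\boldsymbol\Omega\times\mathbf S-\mathcal C\,\mathbf S ,\tag{2}
$$

with $\mathbf v=\nabla_{\mathbf k}\xi=v(k)(\cos\theta,\sin\theta)$. Exchange survives only in the equilibrium values of $\mathbf v$ and $\boldsymbol\Omega$. Both obey the same linear equation, $F=F_{\rm bare}-\sum_{\mathbf q}V_{\mathbf q}(f'F)_{\mathbf k-\mathbf q}$. A bare field $\mathbf A k_i/m^*$ therefore becomes $\mathbf A v_i$ with the same $\mathbf A$.

All results below are theorems about Eq. (2). We write $\langle\cdot\rangle$ for the normalized average with weight $-f'$, which also defines the scalar product. The wavevectors fill a finite disc or the Fermi circle, so $v$ and $\boldsymbol\Omega$ are bounded. We assume only the following of the collision operator $\mathcal C$:

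- It is real and self-adjoint, and acts equally on the three spin components.
- It commutes with rotations and reflections of $\mathbf k$.
- It annihilates constants and has a positive lower bound on functions of zero mean.

Impurity, phonon and Coulomb scattering may be combined freely, and no relaxation time approximation is made. Purely elastic scattering is treated on each energy shell separately.

A solution $e^{-\lambda x}\mathbf u(\mathbf k)$ satisfies $M(\lambda)\mathbf u=0$, where

$$
M(\lambda)=\mathcal C+K,\qquad K=-\lambda v_x-\boldsymbol\Omega\times .
$$

We call $\lambda$ a *mode* if $M(\lambda)$ is not invertible. The spin diffusion length $L_s$ is the longest decay length, so $1/L_s$ is the infimum of $|\mathrm{Re}\,\lambda|$ over all modes.

Let $P$ denote the averaging, and put $Q=1-P$. A source $\mathbf g\,\delta(x)$, such as a laser stripe, produces the spin accumulation $\langle\mathbf S\rangle=G(x)\mathbf g$. Its transform is the $3\times3$ matrix $\chi(\lambda)=\int G e^{\lambda x}dx=PM^{-1}P$. Eliminating the part of zero mean gives

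$$
\chi^{-1}=PKP-PKQ\,\mathcal C^{-1/2}(1+\mathcal K)^{-1}\mathcal C^{-1/2}QKP,\qquad
\mathcal K=\mathcal C^{-1/2}QKQ\,\mathcal C^{-1/2}.\tag{3}
$$

Define the mean free path as $\ell=\|\mathcal C^{-1/2}Qv_xQ\,\mathcal C^{-1/2}\|$. The Hermitian part of $\mathcal K$ has norm $|\mathrm{Re}\,\lambda|\ell$, so $1+\mathcal K$ is invertible in the strip $|\mathrm{Re}\,\lambda|\ell<1$. A mode in this strip is thus an exact solution of Eq. (2) and a pole of $\chi$. The measured matrix $G(x)$ cannot decay faster than that mode.

The diffusion equation follows by dropping $\mathcal K$ from Eq. (3). We call its response $\chi_D$. Unlike the two-component model, it retains the spin coherence. For a linear field $\boldsymbol\Omega=\mathbf A_xv_x+\mathbf A_yv_y$, put

$$
X=-\lambda-\mathbf A_x\times,\qquad Y=-\mathbf A_y\times,\qquad \Delta=X^2+Y^2 .
$$

Define $d(k)$ by $v_x\mathcal C^{-1}v_x=d(k)(1+\cos2\theta)$, and let $D=\langle d\rangle$. For a constant vector $\mathbf s$,

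$$
K\mathcal C^{-1}K\mathbf s=d\,[\Delta+\cos2\theta\,(X^2-Y^2)+\sin2\theta\,\{X,Y\}]\,\mathbf s .\tag{4}
$$

Hence $\chi_D^{-1}=-D\Delta$. Odd powers of $\mathcal K$ drop out of Eq. (3) by the parity $\mathbf k\to-\mathbf k$. Under the scaling $\mathcal C\to\mathcal C/\eta$ with $\eta\to0$, we obtain

$$
-\chi^{-1}/D=\Delta+D\tau_0\Delta^2+D\tau_2\big[(X^2-Y^2)^2+\{X,Y\}^2\big]+O(\eta^4),\tag{5}
$$

uniformly for bounded $\lambda$. Here

$$
\tau_0=\langle(d-D)\,\mathcal C^{-1}(d-D)\rangle/D^2,\qquad
\tau_2=\langle d\cos2\theta\;\mathcal C^{-1}d\cos2\theta\rangle/D^2 .
$$

For short-range impurities with scattering time $\tau$, one has $\tau_0=0$ and $\tau_2=\tau/2$.

No mode with bounded real part escapes to infinity in this limit, whatever $\boldsymbol\Omega$ is. To see this, write a null vector as $\mathbf u=\mathbf s+Q\mathbf u$, and let $\mathcal C$ and $D$ denote the unscaled quantities. The real part of $\langle\mathbf u^*\cdot M\mathbf u\rangle=0$ gives $\|\mathcal C^{1/2}Q\mathbf u\|=O(\eta)|\mathbf s|$. Pairing $M\mathbf u=0$ with $\mathbf s\,\mathcal C^{-1}v_x$ then gives $\lambda[D+O(\eta)]=O(1)$.

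To expose the role of the broadening, we begin with a field of fixed direction. This occurs in symmetric (110) wells and for equal Rashba and linear Dresselhaus terms.

***Theorem 1.*** *Let $\boldsymbol\Omega=(av_x+bv_y)\hat{\mathbf n}$ with $b>0$. Combine the two spin components normal to $\hat{\mathbf n}$ into one complex number. For every $\mathcal C$ and $x\ne0$,*

$$
G(x)=e^{iax}\left[\frac{e^{-b|x|}}{2Db}+\int_{1/\ell}^\infty d\omega(\nu)\,\frac{e^{-\sqrt{b^2+\nu^2}\,|x|}}{2\sqrt{b^2+\nu^2}}\right],\tag{6}
$$

*where $\omega$ is a positive measure with $\int\nu^{-2}d\omega\le\tau_0+\tau_2$.*

*Proof.* At $\lambda=-iq$ we have $K=i[(q-a)v_x-bv_y]$. A rotation of $\mathbf k$ turns this into $i\sqrt z\,v_x$ with $z=(q-a)^2+b^2$, which is the mapping of Ref. [12]. Equation (3) becomes

$$
1/\chi=z\int\frac{d\mu(s)}{1+zs^2}.
$$

Here $\mu$ is the spectral measure of $\mathcal C^{-1/2}Qv_xQ\,\mathcal C^{-1/2}$ in the vector $\mathcal C^{-1/2}v_x$. It is even and supported in $[-\ell,\ell]$, with mass $D$ and second moment $D^2(\tau_0+\tau_2)$.

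The right side is a complete Bernstein function of $z$. The reciprocal of such a function has the form $c+\int_0^\infty d\omega(\nu)/(z+\nu^2)$ with $c\ge0$ and $\omega\ge0$ [14]. The integral over $\mu$ is analytic and positive for $z>-\ell^{-2}$. So the only weight below $\nu=1/\ell$ is an atom $1/D$ at $\nu=0$. Expanding at $z=0$ shows that $c$ and the remaining weight satisfy $c+\int\nu^{-2}d\omega=\tau_0+\tau_2$. Fourier inversion gives Eq. (6). ∎

The first term of Eq. (6) is the solution of the diffusion equation, and the second decays faster. The decay length is therefore exactly $1/b$, however weak the scattering. The same length appears with no scattering at all. For electrons injected isotropically at $x=0$ with $k_x>0$, the interference sum is

$$
\frac1\pi\int_{-\pi/2}^{\pi/2}e^{i(a+b\tan\theta)x}\,d\theta=e^{iax-bx}.
$$

We now allow the precession axis to depend on $\mathbf k$, so that no such mapping exists. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be a right-handed orthonormal frame in spin space. Along a principal axis of a linear coupling, $\boldsymbol\Omega=av_x\mathbf e_1+bv_y\mathbf e_2$. With $\zeta=\lambda^2$,

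$$
\begin{aligned}
\Delta\mathbf s&=\big((\zeta-b^2)s_1,\;(\zeta-a^2)s_2-2a\lambda s_3,\;(\zeta-a^2-b^2)s_3+2a\lambda s_2\big),\\
(X^2-Y^2)\mathbf s&=\Delta\mathbf s+2b^2(s_1,0,s_3),\\
\{X,Y\}\mathbf s&=b\,(as_2+2\lambda s_3,\;as_1,\;-2\lambda s_1).
\end{aligned}\tag{7}
$$

The modes of the diffusion equation are $\zeta=b^2$ and the roots of $p(\zeta)=(\zeta+a^2)^2-b^2(\zeta-a^2)$. For $b>\sqrt8\,a$ these roots are real, and the slowest mode is

$$
\lambda_D^2=\tfrac12\left(b^2-2a^2-b\sqrt{b^2-8a^2}\right).
$$

At a simple root of $p$, the right and left null vectors of $\Delta$ are $(0,\pm2a\lambda,\zeta-a^2)$. First-order perturbation theory in Eq. (5) then gives the shift

$$
\delta\zeta=-4D\tau_2b^2\,\frac{b^2(\zeta-a^2)^2-\zeta^3}{(\zeta-a^2)\,p'(\zeta)}+O(\eta^4).\tag{8}
$$

Our main result needs no such expansion.

***Theorem 2.*** *(a) Let $\boldsymbol\Omega=\Omega_1(\mathbf k)\,\mathbf e_1+bv_y\mathbf e_2$, with $b>0$ and $\Omega_1$ arbitrary. For every $\mathcal C$ there is a real mode in $[0,b]$, so $L_s\ge1/b$. For $\lambda\ge0$ below the smallest such mode,*

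$$
\chi_{11}(\lambda)\ge\frac1{D(b^2-\lambda^2)}.\tag{9}
$$

*(b) Let $\boldsymbol\Omega=av_x\mathbf e_1+bv_y\mathbf e_2$ with $b>\sqrt8\,a>0$. Then $L_s\ge1/\lambda_D$ for every $\mathcal C$ if and only if*

$$
b/a\ge\varphi^{5/2}\approx3.33,\qquad\varphi=(1+\sqrt5)/2 .
$$

The proof rests on a symmetry and a family of trial spaces. Take $\lambda$ and $\mathbf u$ real, and put $J=\mathrm{diag}(1,1,-1)$. Since $\boldsymbol\Omega$ has no third component, $H=JM$ is self-adjoint. With $E=\mathcal C-\lambda v_x$, its quadratic form is

$$
h(\mathbf u)=\langle u_1Eu_1\rangle+\langle u_2Eu_2\rangle-\langle u_3Eu_3\rangle+2\langle\Omega_1u_2u_3\rangle-2b\langle v_yu_1u_3\rangle .\tag{10}
$$

Self-adjointness also shows that every real mode gives solutions of Eq. (2), either exactly or with arbitrarily small residual.

Choose bounded real sequences $r_n=-r_{-n}$ and $t_n=t_{-n}$. Let $\mathcal N$ be the space of all

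$$
\mathbf u=\sum_n(-ir_n,\;t_n,\;1)\,g_n(k)\,e^{in\theta},\qquad g_{-n}=g_n^* .
$$

This is the graph of a bounded map $u_3\mapsto(u_1,u_2)$. It is modeled on the use of the angular Hilbert transform in tomography [15]. Let $\mathcal C_n\ge0$ be the action of $\mathcal C$ on the $n$th harmonic. If $\Omega_1=av_x$, or if all $t_n$ vanish, then on $\mathcal N$

$$
h(\mathbf u)=-\sum_n(1-r_n^2-t_n^2)\langle g_n^*\,\mathcal C_ng_n\rangle+\sum_nR_n\,\mathrm{Re}\langle g_{n+1}^*vg_n\rangle ,\tag{11}
$$

$$
R_n=\lambda(1-r_nr_{n+1}-t_nt_{n+1})+a(t_n+t_{n+1})-b(r_{n+1}-r_n).\tag{12}
$$

Note that $R_{-n-1}=R_n$. If all $R_n$ vanish and $r_n^2+t_n^2\le1$, then $h\le0$ on $\mathcal N$ *for every collision operator*.

We also need a version of a standard fact about maximal nonpositive subspaces [16]. If $\mathcal C$ is unbounded, it is applied in the norm $\|(1+\mathcal C)^{1/2}\mathbf u\|$, in which $h$ and the graph map are bounded.

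***Lemma.*** *On $[\lambda_0,\lambda_1]$, let $H$ be bounded, self-adjoint and invertible, and let $H$ and the graph map be norm continuous. Suppose that $h\le0$ on $\mathcal N$ throughout, and that at $\lambda_0$ we have $h\ge0$ on the subspace $u_3=0$. Then at $\lambda_1$, for every $\mathbf w$, there is $\mathbf u\in\mathcal N$ such that $\mathbf w+\mathbf u$ lies in the positive spectral subspace of $H$.*

*Proof.* Let $\Pi$ be the negative spectral projection of $H$. It is norm continuous because $H$ stays invertible. For $\mathbf u\in\mathcal N$, the inequality $h(\mathbf u)\le0$ gives

$$
\|(1-\Pi)\mathbf u\|^2\le\|H\|\,\|H^{-1}\|\,\|\Pi\mathbf u\|^2 .
$$

The map $V:u_3\mapsto\Pi\mathbf u$ is therefore uniformly bounded below. The projection $\Pi'=V(V^\dagger V)^{-1}V^\dagger$ onto its range is then norm continuous. So $\Pi-\Pi'$ is a continuous family of projections, and it vanishes throughout if it vanishes at $\lambda_0$.

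Suppose that $\mathbf y\ne0$ lies in its range at $\lambda_0$. Then $\Pi\mathbf y=\mathbf y$ and $\mathbf y\perp\mathcal N$. The vector $\mathbf y'=H^{-1}\mathbf y$ has $h(\mathbf y')<0$ and is $h$-orthogonal to $\mathcal N$. Choose $\mathbf u\in\mathcal N$ with $u_3=y_3'$. Then $h(\mathbf y'-\mathbf u)=h(\mathbf y')+h(\mathbf u)<0$, contrary to the hypothesis.

Thus $\Pi\mathcal N$ is the whole range of $\Pi$ at $\lambda_1$, and we can solve $\Pi\mathbf u=-\Pi\mathbf w$. ∎

*Proof of Theorem 2(a).* Suppose that $[0,\lambda_1]$ contains no mode, with $0<\lambda_1<b$. This remains true when $\mathcal C$ is replaced by $\mathcal C+\epsilon$ with $\epsilon>0$ small. Choose $\lambda_0\in(0,\lambda_1)$ with $\lambda_0\max v\le\epsilon$, so that $E\ge0$ at $\lambda_0$. Take

$$
t_n=0,\qquad r_n=\tanh(n\psi),\qquad\tanh\psi=\lambda/b .
$$

The addition formula for $\tanh$ gives $R_n=0$. On $[\lambda_0,\lambda_1]$ the $r_n$ are continuous in $\lambda$, uniformly in $n$. The lemma therefore applies.

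Now set $\lambda=\lambda_1$. For $\mathbf u\in\mathcal N$ we have $\langle u_1\rangle=0$ and $\langle v_xu_1\rangle=-r_1\langle v_yu_3\rangle$. Hence, for real $c$,

$$
h(c\,\mathbf e_1+\mathbf u)=\epsilon c^2-2cb(1-r_1^2)\langle v_yu_3\rangle+h(\mathbf u).
$$

By the Schwarz inequality, the terms $n=\pm1$ of Eq. (11) give $h(\mathbf u)\le-(1-r_1^2)\langle v_yu_3\rangle^2/D$. Completing the square yields

$$
h(c\,\mathbf e_1+\mathbf u)\le c^2\,[\epsilon+D(b^2-\lambda^2)].
$$

Apply the lemma to $\mathbf w=c\,\mathbf e_1-H^{-1}\mathbf e_1$, and note that $\langle\mathbf e_1\cdot H^{-1}\mathbf e_1\rangle=\chi_{11}$. For some $\mathbf u\in\mathcal N$,

$$
0\le h(\mathbf w+\mathbf u)=h(c\,\mathbf e_1+\mathbf u)-2c+\chi_{11}.
$$

Optimizing over $c$ and letting $\epsilon\to0$ proves Eq. (9). If $[0,b]$ contained no mode, $\chi_{11}$ would be bounded there, which contradicts Eq. (9). ∎

*Proof of Theorem 2(b).* The smaller root of $p$ can be parametrized by

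$$
a=\lambda_D\sqrt{1-r^2},\qquad b=\lambda_D(2-r^2)/r,\qquad0<r<\sqrt{2/3}.
$$

The ratio $b/a$ decreases from $\infty$ to $\sqrt8$ as $r$ increases. The condition $b/a\ge\varphi^{5/2}$ is equivalent to $r\le1/\varphi$, that is, to

$$
r(2-r^2)\le1 .\tag{13}
$$

At this root $p'<0$, and the numerator of the fraction in Eq. (8) equals $\zeta^3[r^2(2-r^2)^2-1]$. If Eq. (13) fails, then $\delta\zeta>0$. The other modes stay faster for small $\eta$, so $L_s<1/\lambda_D$ for sufficiently strong scattering.

Now assume Eq. (13), and suppose that $[0,\lambda_D]$ contains no mode. For $\lambda$ in this interval take

$$
r_0=t_0=0,\qquad(r_1,t_1)=\frac{\lambda}{\lambda_D}\left(r,\sqrt{1-r^2}\right).
$$

Then $R_0=\lambda+at_1-br_1=0$. For $n\ge2$ take $(r_n,t_n)=(\bar r,\bar t)$, where $|\bar r|\le1$ and

$$
\bar t=\frac{a-\sqrt{a^2+\lambda^2(1-\bar r^2)}}{\lambda}\le0 ,
$$

with $\bar t=0$ at $\lambda=0$. This choice gives $R_n=0$ for $n\ge2$, and $\bar r^2+\bar t^2\le1$. It remains to solve

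$$
R_1=2br_1-(b+\lambda r_1)\bar r+(a-\lambda t_1)\bar t=0 .
$$

Since $a-\lambda t_1=a(1-\lambda^2/\lambda_D^2)\ge0$, the function $R_1$ is convex in $\bar r$. It is positive at $\bar r=-1$. At $\bar r=1$ it equals $r_1(2b-\lambda)-b$. This value increases strictly with $\lambda$, and at $\lambda_D$ it is

$$
\frac{2b\,[r(2-r^2)-1]}{2-r^2}\le0 .
$$

At $\lambda_D$, moreover, $R_1$ is linear in $\bar r$. Thus $R_1$ has exactly one zero in $[-1,1]$ for each $\lambda$. By compactness this zero is continuous in $\lambda$.

The lemma now applies on $[0,\lambda_D]$, since $E=\mathcal C\ge0$ at $\lambda=0$. At $\lambda_D$ we have $a=\lambda t_1$, so every $\mathbf u\in\mathcal N$ satisfies

$$
h(\mathbf e_2+\mathbf u)=h(\mathbf u)+2(a-\lambda t_1)\langle v_xu_3\rangle=h(\mathbf u)\le0 .
$$

Also $\mathbf e_2+\mathbf u\neq0$, because $\mathcal N$ is a graph over $u_3$. This contradicts the lemma with $\mathbf w=\mathbf e_2$. ∎

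Part (a) covers every linear coupling, growth direction and diffusion direction with $\mathbf A_x\ne0$. Choosing $\mathbf e_1$ along $\mathbf A_x$ gives

$$
L_s\ge\frac{|\mathbf A_x|}{|\mathbf A_x\times\mathbf A_y|}.\tag{14}
$$

Consider a (001) well with $\boldsymbol\Omega=2(\alpha k_y+\beta k_x,\,-\alpha k_x-\beta k_y,\,0)$ in crystal axes. For diffusion at an angle $\phi$ to [100], the bound reads

$$
L_s\ge\frac{\sqrt{\alpha^2+\beta^2+2\alpha\beta\sin2\phi}}{2m^*|\alpha^2-\beta^2|}.
$$

Part (b) applies along $[1\bar10]$, where $a=2m^*|\alpha-\beta|$ and $b=2m^*(\alpha+\beta)$ for $\alpha,\beta>0$. Its condition holds for $0.539\le\alpha/\beta\le1.858$ with $\alpha\ne\beta$. For the well of Ref. [3], with Dresselhaus parameters $\gamma$ and $\kappa_z$, part (a) gives $L_s\ge1/(m^*\gamma\kappa_z^2)$. This holds for any magnetic field along $x$ and with the full cubic term of $\Omega_x$. Only the cubic term of $\Omega_y$ must be omitted.

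When $\Omega_1$ is even in $k_y$, the proofs also identify the polarization. The proof of (a) can be run with $u_1$ even and $u_2,u_3$ odd in $k_y$, so that mode belongs to spins along $\mathbf e_1$. The proof of (b) can be run with the opposite parities. That mode belongs to the $(\mathbf e_2,\mathbf e_3)$ plane, which contains the growth axis of a (001) well.

Neither bound can be improved. In (b), $L_s\to1/\lambda_D$ as $\eta\to0$. In (a), add a constant Zeeman field $\omega_L\mathbf e_1$, $\omega_L\neq0$, to any linear coupling. Equation (3) then gives

$$
\det\chi^{-1}=\omega_L^2D(b^2-\lambda^2)+O(\eta^2),
$$

where $D$ is of order $\eta$. Hence $L_s\to1/b$.

The form $bv_y$ of the second component cannot be relaxed either. For a general odd $\Omega_2$, the same limit gives $\lambda^2\to\langle\Omega_2\,\mathcal C^{-1}\Omega_2\rangle/D$. With a cubic term this is arbitrarily large when the third harmonic relaxes slowly.

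The remaining case of interest is the oscillating mode, which carries the $z$ polarization studied in Ref. [3]. For pure Rashba or linear Dresselhaus coupling, $a=b$ and $\zeta=b^2(-1\pm i\sqrt7)/2$. Equation (8) gives $\delta\zeta=-D\tau_2b^4(5/2\pm i\sqrt7/14)$, or

$$
\mathrm{Re}\,\lambda\approx b\,\left[0.676-0.663\,D\tau_2b^2+O(\eta^4)\right].
$$

The leading kinetic correction thus lengthens this mode for every type of scattering. At arbitrary scattering strength we can control the response itself.

***Theorem 3.*** *Let $\boldsymbol\Omega$ be odd in $\mathbf k$, with cubic terms allowed. At every $\lambda=-iq$ with $q$ real where $\chi_D$ exists, $\chi\ge\chi_D$ as Hermitian matrices. For pure Rashba or linear Dresselhaus coupling of any strength,*

$$
0\le\chi-\chi_D\le\tau_0+8\tau_2 .\tag{15}
$$

*Proof.* Here $K^\dagger=-K$ and $PKP=0$. Put $W=\mathcal C^{-1/2}KP$. By parity, Eq. (3) reads

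$$
\chi^{-1}=W^\dagger(1+\mathcal K^\dagger\mathcal K)^{-1}W\le W^\dagger W=\chi_D^{-1}.
$$

This is the even-parity variational principle of transport theory [17], and it proves the first claim.

The same formula shows that $\mathbf g^\dagger\chi\mathbf g$ is the minimum of $\|\mathbf j\|^2+\|\mathcal K\mathbf j\|^2$ subject to $W^\dagger\mathbf j=\mathbf g$. Take $\mathbf j=W\chi_D\mathbf g$ and use Eq. (4). With $\mathbf s=\Delta^{-1}\mathbf g$,

$$
\mathbf g^\dagger(\chi-\chi_D)\mathbf g\le\tau_0|\mathbf g|^2+\tau_2\left(|(X^2-Y^2)\mathbf s|^2+|\{X,Y\}\mathbf s|^2\right).
$$

Use units with $a=b=1$. By Eq. (7), the bracket is a positive form in $\mathbf g$ that does not couple $g_1$ to $(g_2,g_3)$. Its first element is $(q^4+2q^2+2)/(q^2+1)^2\le2$. The other block is $|g_2|^2+|g_3+2s_3|^2+|s_2+2\lambda s_3|^2$, where

$$
p\,s_2=(\zeta-2)g_2+2\lambda g_3,\qquad p\,s_3=-2\lambda g_2+(\zeta-1)g_3,\qquad p=q^4-q^2+2 .
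$$

The trace of this block is $2+(13q^4+8q^2)/p^2$. It is below 8, because

$$
6p^2-13q^4-8q^2=6q^4(q^2-1)^2+(11q^4-32q^2+24)>0 .\qquad∎
$$

Suppose that spins are pumped and probed with the same polarization and the same stripe profile. Theorem 3 says that the signal is never below the diffusive value. In the case of Eq. (15), the excess is at most $4\tau$ for short-range impurities, whereas the largest eigenvalue of $\chi_D$ peaks at $16/(7Db^2)$.

In conclusion, we have found sharp limits on the spin decoherence caused by inhomogeneous broadening in spin diffusion. For a fixed precession axis, the broadening gives exactly the decay length of the vector diffusion equation. For any linear coupling, no isotropic spin-conserving scattering can push the spin diffusion length below Eq. (14). Along a principal axis with $b/a>\sqrt8$, the diffusive length is a lower bound for all scattering precisely when $b/a\ge\varphi^{5/2}$.

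These results are restricted to linear response and zero electric field. If the mode of Theorem 2 has $\lambda\ell\ge1$, it may lie in a continuum, and we have not shown that it appears in $\langle\mathbf S\rangle$. A bound on the decay constant of the oscillating mode itself, valid for all scattering strengths, remains open.

---

[1] S. A. Wolf *et al.*, Science **294**, 1488 (2001).

[2] J. M. Kikkawa and D. D. Awschalom, Nature **397**, 139 (1999).

[3] M. Q. Weng and M. W. Wu, Phys. Rev. B **66**, 235109 (2002).

[4] J. L. Cheng and M. W. Wu, J. Appl. Phys. **101**, 073702 (2007); J. L. Cheng, M. W. Wu, and I. C. da Cunha Lima, Phys. Rev. B **75**, 205328 (2007).

[5] M. W. Wu, J. H. Jiang, and M. Q. Weng, Phys. Rep. **493**, 61 (2010).

[6] A. A. Burkov, A. S. Núñez, and A. H. MacDonald, Phys. Rev. B **70**, 155308 (2004); E. G. Mishchenko, A. V. Shytov, and B. I. Halperin, Phys. Rev. Lett. **93**, 226602 (2004); T. D. Stanescu and V. Galitski, Phys. Rev. B **75**, 125307 (2007).

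[7] R. El Hajj, Commun. Math. Sci. **12**, 565 (2014).

[8] P. Zhang and M. W. Wu, Phys. Rev. B **84**, 045304 (2011).

[9] *Spatiotemporal spin transport from first principles*, arXiv:2505.07745.

[10] M. Pletyukhov, arXiv:cond-mat/0611523; B. A. Bernevig and J. Hu, Phys. Rev. B **78**, 245123 (2008); X. Liu, X.-J. Liu, and J. Sinova, arXiv:1102.3170; M. Kakoi, C. Miniatura, and K. Slevin, arXiv:2604.02879.

[11] J. Schliemann, J. C. Egues, and D. Loss, Phys. Rev. Lett. **90**, 146801 (2003); B. A. Bernevig, J. Orenstein, and S.-C. Zhang, Phys. Rev. Lett. **97**, 236601 (2006).

[12] I. V. Tokatly and E. Ya. Sherman, Phys. Rev. B **82**, 161305 (2010).

[13] G. Baym and C. Pethick, *Landau Fermi-Liquid Theory* (Wiley, New York, 1991).

[14] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, Berlin, 2012), Theorem 7.3.

[15] G. P. Paternain, M. Salo, and G. Uhlmann, Geom. Funct. Anal. **22**, 1460 (2012).

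[16] T. Ya. Azizov and I. S. Iokhvidov, *Linear Operators in Spaces with an Indefinite Metric* (Wiley, Chichester, 1989).

[17] E. E. Lewis and W. F. Miller, Jr., *Computational Methods of Neutron Transport* (Wiley, New York, 1984).
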